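\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}

\title{On the gaps in the Picard numbers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give short proofs of the theorems of Hulek and Laface on the set $R_g$ of Picard numbers of complex abelian varieties of dimension $g$: there are two explicit gaps below $g^2$, and yet $\#R_g/g^2$ tends to $1$. We use only Poincar\'e's reducibility theorem and linear algebra; the classification of endomorphism algebras plays no role. Both gaps come from one fact: if the Picard number exceeds $g(g+1)/2$, then a power of a single CM elliptic curve accounts for more than half of the dimension. As a byproduct, we recover the structure theorems for abelian varieties of large Picard number, with an explicit bound on $g$.
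\end{abstract}

\maketitle

\section{Introduction}

The Picard number $\rho(X)$ of a smooth complex projective variety $X$ is the rank of its N\'eron--Severi group $\NS(X)$, and it is at most $h^{1,1}(X)$. For an abelian variety $A$ of dimension $g\geq 1$ this gives
\[ 1\leq \rho(A)\leq g^2 .\]
Let $R_g$ be the set of values which are actually taken. For surfaces nothing is missing, but already $R_3=\{1,\dots,6,9\}$. The sets $R_g$ were studied systematically by Hulek and Laface \cite{HL}, whose first main result locates two gaps.

\begin{thm}[{\cite[Theorem 1.1]{HL}}]\label{gaps}
Let $g$ be a positive integer.
\begin{enumerate}
\item If $g\geq 4$, then $R_g$ contains no $\rho$ with $(g-1)^2+1<\rho<g^2$.
\item If $g\geq 7$, then $R_g$ contains no $\rho$ with $(g-2)^2+4<\rho<(g-1)^2+1$.
\end{enumerate}
\end{thm}

The bounds on $g$ cannot be lowered. Indeed, the $g$-th power of an elliptic curve without complex multiplication (CM) has Picard number $g(g+1)/2$, which lies in the first range for $g=3$ and in the second for $g=6$. The second main result of \cite{HL} says that the missing values are nevertheless rare.

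\begin{thm}[{\cite[Theorem 1.2]{HL}}]\label{density}
One has $\lim_{g\to+\infty}\#R_g/g^2=1$.
\end{thm}

The proof of Theorem \ref{gaps} in \cite{HL} rests on Albert's classification of the endomorphism algebras of simple abelian varieties, on the divisibility conditions attached to the four types, and on Murty's type-by-type formula for the Picard number of a self-product \cite[Lemma 3.3]{Murty}. It then distinguishes cases according to the number and the dimensions of the simple factors, and solves a maximization problem in each. Laface \cite{Laface} follows the same route in positive characteristic.

Our aim is to show that none of this is needed over $\C$. We replace the classification by the remark that, on a simple abelian variety, endomorphisms and N\'eron--Severi classes are determined by what they do to one lattice vector. We replace the case distinction by one application of the pigeonhole principle. The outcome is the following statement, from which both gaps can be read off. We write $\sim$ for isogeny.

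\begin{thm}\label{majority}
Let $A$ be an abelian variety of dimension $g$ with $\rho(A)>\frac12 g(g+1)$. Then
\[ A\sim E^{g-s}\times Y \qquad\text{and}\qquad \rho(A)=(g-s)^2+\rho(Y), \]
where $E$ is a CM elliptic curve and $Y$ is an abelian variety of dimension $s<\frac12(g-1)$, possibly zero, with $\Hom(E,Y)=0$.
\end{thm}

Results close to this one are known. Hulek and Laface obtain such a decomposition when $s$ is bounded and $g$ is sufficiently large \cite[Corollary 7.6]{HL}. Auffarth and Duque Franco \cite[Section 3]{ADF} bound $\rho(A)$ in terms of the multiplicities of the CM elliptic factors, and show in particular that $\rho(A)\leq\frac12g(g+1)$ if there are none. Both arguments depend on Murty's formula, through \cite[Corollary 2.5]{HL}. The reduction to self-products is taken from \cite{HL}. The product formula of Lemma \ref{product} is classical, and so is the use of the action on the lattice to bound the endomorphism ring in Lemma \ref{simple} (compare \cite[Section 5.5]{BL}). Our point is that these two elementary lemmas suffice.

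For Theorem \ref{density}, the proof in \cite{HL}, which incorporates a suggestion of Lombardo, splits off a largest square and then uses Lagrange's four-square theorem and abelian varieties of Picard number one. We need only products of elliptic curves and two steps of a greedy expansion. Greedy expansions of this kind go back to Savitt and Stanley \cite{SS}, and were used by Heikoop and \'O Cath\'ain \cite{HO} to count the dimensions of semisimple matrix algebras.

Section \ref{sec:prelim} contains the two lemmas, and Section \ref{sec:gaps} the proofs of Theorems \ref{majority} and \ref{gaps}. In Section \ref{sec:structure} we deduce the structure theorems of \cite{HL}; this is not needed for the main results. Theorem \ref{density} is proved in Section \ref{sec:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

We use the following textbook facts about a complex abelian variety $X=V/\Lambda$, see \cite[Sections 1.2 and 2.1]{BL}. Homomorphisms $X\to V'/\Lambda'$ are the $\C$-linear maps $V\to V'$ sending $\Lambda$ into $\Lambda'$. The group $\NS(X)$ consists of the alternating $\R$-bilinear forms $\omega\colon V\times V\to\R$ with
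\begin{equation}\label{NS}
\omega(\Lambda,\Lambda)\subset\Z \qquad\text{and}\qquad \omega(iv,iw)=\omega(v,w),
\end{equation}
and a polarization is a non-degenerate form of this kind. The number $\rho(X)$ depends only on $\Lambda\otimes\Q\subset V$, so it is an isogeny invariant.

Poincar\'e's reducibility theorem \cite[Theorem 5.3.7]{BL} states that every abelian variety is isogenous to a product $B_1^{k_1}\times\dots\times B_r^{k_r}$ with the $B_j$ simple and pairwise non-isogenous. A non-zero homomorphism between simple abelian varieties is an isogeny, so $\Hom(B_j^{k_j},B_l^{k_l})=0$ for $j\neq l$.

\subsection{Picard numbers of products}

\begin{lemma}\label{product}
For abelian varieties $X_1,\dots,X_r$ one has
\[ \rho(X_1\times\dots\times X_r)=\sum_j\rho(X_j)+\sum_{j<l}\rk\Hom(X_j,X_l). \]
\end{lemma}

\begin{proof}
Write $X_j=V_j/\Lambda_j$. An alternating form on $\bigoplus V_j$ consists of an alternating form on each $V_j$ and a pairing $\beta\colon V_j\times V_l\to\R$ for each $j<l$, and \eqref{NS} can be checked block by block. The diagonal blocks contribute $\sum\rho(X_j)$. Given a polarization $\omega$ on $X_l$, we can write $\beta(v,w)=\omega(f(v),w)$ for a unique $\R$-linear map $f\colon V_j\to V_l$. Then $\beta$ is rational on the lattices if and only if $f(\Lambda_j)\subset\Lambda_l\otimes\Q$. Since $\beta(iv,iw)=\omega(-if(iv),w)$, it is invariant under $i$ if and only if $f$ is $\C$-linear. So this block contributes $\rk\Hom(X_j,X_l)$.
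\end{proof}

\subsection{Simple abelian varieties and their powers}

\begin{lemma}\label{simple}
If $B=V/\Lambda$ is simple of dimension $n$, then $\rk\End(B)\leq 2n$ and $\rho(B)\leq 2n-1$.
\end{lemma}

\begin{proof}
The kernel in $V$ of $f\in\End(B)$ and the radical of $\omega\in\NS(B)$ are complex subspaces, defined by rational equations with respect to $\Lambda$. They therefore give abelian subvarieties of $B$, and so equal $0$ or $V$. Hence, for a fixed $0\neq\lambda\in\Lambda$, the maps
\[ \End(B)\to\Lambda,\quad f\mapsto f(\lambda), \qquad\qquad \NS(B)\to\Hom(\Lambda/\Z\lambda,\Z),\quad \omega\mapsto\omega(\lambda,\cdot) \]
are injective. Their targets have ranks $2n$ and $2n-1$.
\end{proof}

In particular, an elliptic curve has Picard number $1$, and its endomorphism ring has rank $1$ or $2$. By definition, it has CM in the second case.

\begin{cor}\label{power}
Let $B$ be simple and $m=\dim B^k$. If $B$ is a CM elliptic curve, then $\rho(B^k)=m^2$. Otherwise $\rho(B^k)\leq\frac12m(m+1)$, with equality if $B$ is an elliptic curve.
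\end{cor}

\begin{proof}
Put $n=\dim B$ and $d=\rk\End(B)$. By Lemma \ref{product}, $\rho(B^k)=k\rho(B)+\binom k2d$, which settles the case $n=1$. If $n\geq 2$, then Lemma \ref{simple} gives $\rho(B)\leq 2n-1\leq\frac12n(n+1)$ and $d\leq 2n\leq n^2$. Thus
\[ \rho(B^k)\leq \tfrac12kn(n+1)+\tfrac12k(k-1)n^2=\tfrac12m(m+1). \qedhere \]
\end{proof}

\section{Gaps in the range of Picard numbers}\label{sec:gaps}

\subsection{Proof of Theorem \ref{majority}}
Let $A\sim B_1^{k_1}\times\dots\times B_r^{k_r}$ be a Poincar\'e decomposition, and put $m_j=\dim B_j^{k_j}$. By Lemma \ref{product},
\[ \sum_j\rho(B_j^{k_j})=\rho(A)>\tfrac12g(g+1)=\sum_j\tfrac12m_j(g+1). \]
Hence $\rho(B_j^{k_j})>\frac12m_j(g+1)$ for some $j$. As $g\geq m_j$, Corollary \ref{power} forces $B_j$ to be a CM elliptic curve. The inequality then reads $m_j^2>\frac12m_j(g+1)$, that is, $g-m_j<\frac12(g-1)$. Take $E=B_j$, and let $Y$ be the product of the other factors. \qed

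\subsection{Proof of Theorem \ref{gaps}}
Suppose that $\rho=\rho(A)$ lies in one of the two ranges. Then $\rho>\frac12g(g+1)$, because
\begin{align}
(g-1)^2+1-\tfrac12g(g+1)&=\tfrac12(g-1)(g-4),\label{first}\\
(g-2)^2+4-\tfrac12g(g+1)&=\tfrac12(g-2)(g-7)+1.\label{second}
\end{align}
So Theorem \ref{majority} gives $\rho=(g-s)^2+\rho(Y)$ with $s=\dim Y<g/2$. If $s=0$, then $\rho=g^2$. If $s=1$, then $\rho=(g-1)^2+1$. If $s\geq2$, then
\begin{equation}\label{third}
\rho\leq(g-s)^2+s^2\leq(g-2)^2+4<(g-1)^2+1,
\end{equation}
since $(g-x)^2+x^2$ is strictly decreasing on $[0,g/2]$. In none of these cases does $\rho$ lie in either range. \qed

\section{Abelian varieties of large Picard number}\label{sec:structure}

The same argument identifies the abelian varieties at the ends of the gaps.

\begin{cor}[{\cite[Theorem 4.2]{HL}}]
Let $A$ be an abelian variety of dimension $g$.
\begin{enumerate}
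\item For $g\geq5$, one has $\rho(A)=(g-1)^2+1$ exactly when $A\sim E^{g-1}\times E'$ for non-isogenous elliptic curves $E,E'$, of which $E$ has CM.
\item For $g\geq7$, one has $\rho(A)=(g-2)^2+4$ exactly when $A\sim E^{g-2}\times (E')^2$ for non-isogenous CM elliptic curves $E,E'$.
\end{enumerate}
\end{cor}

\begin{proof}
These products have the stated Picard numbers by Lemma \ref{product} and Corollary \ref{power}. Conversely, Theorem \ref{majority} applies by \eqref{first} and \eqref{second}. In (1), the three cases of the previous proof leave only $s=1$. In (2) they give $s\geq 2$, and equality in the first two inequalities of \eqref{third} forces $s=2$ and $\rho(Y)=4$. Applying Theorem \ref{majority} to $Y$ shows that it is isogenous to the square of a CM elliptic curve.
\end{proof}

We also obtain \cite[Theorem 7.4 and Corollary 7.6]{HL}, now with an explicit bound on $g$. Put $R_0=\{0\}$ and $R_{g,s}=(g-s)^2+R_s$.

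\begin{cor}
Let $\ell\geq1$ and $2g>(\ell+2)^2$. Then
\[ \{\rho\in R_g \mid \rho>(g-\ell)^2\}=R_{g,\ell}\sqcup\dots\sqcup R_{g,1}\sqcup R_{g,0}. \]
For $s\leq\ell$, an abelian variety $A$ of dimension $g$ has $\rho(A)\in R_{g,s}$ exactly when $A\sim E^{g-s}\times Y$, with $E$ a CM elliptic curve and $\Hom(E,Y)=0$.
\end{cor}

\begin{proof}
Such a product has Picard number $(g-s)^2+\rho(Y)$. For any given $Y$ a suitable $E$ exists, because the CM curves $\C/\Z[\sqrt{-p}]$, with $p$ prime, are pairwise non-isogenous. So $R_{g,s}\subset R_g$. For $1\leq s\leq\ell+1$ we have $(s+1)^2<2g$, and hence
\begin{equation}\label{separate}
(g-s)^2+s^2<(g-s+1)^2.
\end{equation}
Thus $R_{g,0},\dots,R_{g,\ell}$ are disjoint, and their elements all exceed $(g-\ell)^2$.

Conversely, let $\rho(A)>(g-\ell)^2$. Since $g>\frac12(\ell+2)^2\geq4\ell$, we have
\[ (g-\ell)^2-\tfrac12g(g+1)=\tfrac12g(g-4\ell-1)+\ell^2>0. \]
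So Theorem \ref{majority} gives $A\sim E^{g-s}\times Y$ and $\rho(A)\in R_{g,s}$, for some $s<g/2$. If $s\geq\ell+1$, then $\rho(A)\leq(g-\ell-1)^2+(\ell+1)^2<(g-\ell)^2$ by \eqref{separate}, a contradiction. Hence $s\leq\ell$, and both claims follow.
\end{proof}

\section{Asymptotic completeness}\label{sec:asymptotics}

We fix two non-isogenous CM elliptic curves, say $E_1=\C/\Z[i]$ and $E_2=\C/\Z[\sqrt{-2}]$, and pairwise non-isogenous elliptic curves $F_1,F_2,\dots$ without CM. The latter exist because only countably many curves $\C/(\Z+\Z\tau)$ have CM or lie in a given isogeny class.

\begin{proof}[Proof of Theorem \ref{density}]
Let $g$ be so large that $t:=g-5\sqrt{2g}-4$ is positive. We show that $g+N\in R_g$ for every integer $N$ with $0\leq N\leq t^2$. This gives $t^2\leq\#R_g\leq g^2$, and the theorem follows since $t/g\to1$.

Write
\[ N=a(a-1)+b(b-1)+c \]
with integers $a,b\geq1$ and $c\geq0$, choosing first $a$ and then $b$ as large as possible. Maximality gives $b(b-1)+c<2a$ and $c\leq 2b-1$. From $(a-1)^2\leq N$ we get $a\leq t+1\leq g$, and from $(b-1)^2<2a$ we get $b<\sqrt{2g}+1$. Therefore
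\[ a+b+2c\leq a+5b-2<t+5\sqrt{2g}+4=g. \]
Put $e=g-a-b-2c$. The abelian variety
\[ E_1^a\times E_2^b\times F_1^2\times\dots\times F_c^2\times F_{c+1}\times\dots\times F_{c+e} \]
has dimension $g$. By Lemma \ref{product} and Corollary \ref{power}, its Picard number is $a^2+b^2+3c+e=g+N$.
\end{proof}

\end{document}
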